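\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Chowdhury's theorem}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\td}{\operatorname{td}}

\begin{document}

\title[Semistable twists by minimizing a height]{Semistable twists by minimizing a height: a short proof of Chowdhury's theorem, for all dual graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chowdhury proved that a line bundle on a normal crossings fibre with $n$ components has at least one and at most $2^{n-1}$ semistable twists, provided that the dual graph is a tree and the canonical class satisfies a sign condition. We give a short proof, which does not need the dual graph to be a tree. The stability inequalities say that a twist is a local minimum of a single function on a lattice of rank $n-1$, and the leading term of this function is a positive definite quadratic. Existence follows by taking a minimum, and the bound follows by reducing modulo $2$.
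\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Setting}
We work in the setting of \cite{Ch}. Let $\fX\to S$ be a flat proper morphism of relative dimension $d\ge1$, where $S$ is a smooth proper curve over a field and $\fX$ is smooth over that field. Let $X=X_1+\dots+X_n$ be a connected reduced closed fibre whose irreducible components $X_i$ are smooth and meet transversally. Let $K$ be its canonical bundle. The \emph{dual graph} of $X$ has vertices $1,\dots,n$, and one edge $ij$ whenever $i\ne j$ and $X_i\cap X_j\neq\emptyset$.

We write line bundles additively. A \emph{twist} of a line bundle $L$ on $X$ is a line bundle $L+A:=L\otimes\cO_\fX(A)|_X$, where $A=\sum a_iX_i$ with $a_i\in\Z$. Since $\cO_\fX(X)|_X$ is trivial, the twist depends only on the class of $A$ in
\[
\Lambda=\Big(\bigoplus_i\Z X_i\Big)\Big/\Z X\cong\Z^{n-1}.
\]
Every line bundle on the generic fibre extends to $\fX$, and the restrictions to $X$ of its extensions are the twists of any one of them. So counting limits of line bundles amounts to counting twists. We do not assume below that $L$ extends to $\fX$.

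The letter $Y$ always denotes a union of components of $X$, regarded as a reduced divisor. Put $Z=X-Y$ and $D=Y\cap Z$. For a line bundle $N$ on $X$, Chowdhury defines
\begin{equation}\label{e}
e_Y(N)=d!\Bigg(\frac{\chi(X,N)}{d+1}\sum_{j=1}^{d+1}\binom{d+1}{j}\int_YN^{d+1-j}D^{j-1}-\chi(Y,N)\int_XN^d\Bigg).
\end{equation}
Given a line bundle $H$, one calls $L$ \emph{$H^-$-semistable} if $e_Y(L+mH)\le0$ for all $Y$ and all sufficiently large integers $m$. Reversing the inequality defines \emph{$H^+$-semistability}.

\subsection*{What was known}
For curves of genus at least $2$, $K^-$-semistability is Caporaso's balanced condition, and semistable twists are well understood for all dual graphs \cite{OS,Ca,Es}. In arbitrary dimension the best result I know is the main theorem of \cite{Ch}. Its case $d=n=2$ is in Chowdhury's 2012 Stanford thesis.

\begin{known}[{\cite[Theorem 6.0.3]{Ch}}]
Suppose that the dual graph is a tree, and that $\int_XK^d\cdot\int_YK^{d-1}Y$ is negative (resp.\ positive) whenever $Y$ and $Z$ are nonempty and connected. Then every line bundle on $X$ has at least one and at most $2^{n-1}$ twists that are $K^-$-semistable (resp.\ $K^+$-semistable).
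\end{known}

The only proof I know is the original one. It uses an identity relating $e_Y$ to $e_Z$, two reduction lemmas, and a recursive algorithm on the tree. It also uses six lemmas on the coefficients and roots of the polynomials $b\mapsto e_Y(L+mK+bY)$ as $m\to\infty$.

\subsection*{What is new}
For $i\ne j$ put
\[
w_{ij}=\int_XK^d\cdot\int_{X_i\cap X_j}K^{d-1}.
\]

\begin{theorem}\label{main}
Let the dual graph be arbitrary. Suppose that $w_{ij}>0$ for every edge $ij$ (resp.\ $w_{ij}<0$ for every edge), and let ``semistable'' mean $K^-$-semistable (resp.\ $K^+$-semistable). Let $L$ be a line bundle on $X$.
\begin{enumerate}
\item[(a)] $L$ has a semistable twist.
\item[(b)] $L$ has at most $2^{n-1}$ semistable twists.
\item[(c)] A semistable twist $L'$ of $L$ is the only one if and only if none of the polynomials $m\mapsto e_Y(L'+mK)$, for $\emptyset\ne Y\ne X$, vanishes identically.
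\end{enumerate}
\end{theorem}

This contains Chowdhury's theorem. Indeed, in a tree, $Y$ and $Z$ are nonempty and connected exactly when they are the two sides of an edge $ij$. In that case $\cO_\fX(-Y)|_Y=\cO_Y(X_i\cap X_j)$, so $\int_XK^d\cdot\int_YK^{d-1}Y=-w_{ij}$. Part (c) is a precise form of the generic uniqueness asserted in \cite{Ch}. The hypothesis of Theorem \ref{main} holds whenever $K$ (resp.\ $-K$) is ample.

The proof occupies Sections \ref{height} and \ref{proof}. It consists of a telescoping identity, the computation of one coefficient, and one inequality. There is no induction on the graph and no analysis of roots. Beyond basic intersection theory, the only input is the Hirzebruch--Riemann--Roch formula
\[
\chi(V,N)=\int_V\exp(N)\td(T_V)
\]
for a line bundle $N$ on a smooth proper variety $V$ \cite[Corollaries 15.2.1 and 18.3.1]{Fu}. Section \ref{extra}, which is not needed for Theorem \ref{main}, also recovers the two intermediate theorems of \cite{Ch}.

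\subsection*{Origin of the ideas}
The function we minimize is modelled on the height of a polarized family studied by Cornalba--Harris \cite{CH} and Zhang \cite{Zh}. For the principle that Chow semistable limits minimize this height, see Wang--Xu \cite[\S2]{WX}. Quadratic forms on the dual graph govern stability for curves in \cite{OS}, and energy minimization on graphs appears in \cite{BS}. Looking at the vertices where a twist is largest is a standard device for curves and graphs; see for example \cite{BN}. Reduction modulo $2$ is the classical way to bound the number of vertices of a Delaunay cell. The observation that $e_Y(L+mK)$ behaves asymptotically as it does on a curve is Chowdhury's. No result from these papers is assumed.

\section{The height of a twist}\label{height}

Consider formal power series in the symbols $X_1,\dots,X_n$ and in Chern classes of bundles on $X$, in which every monomial contains some $X_i$. Define a linear functional $[\,\cdot\,]$ on such series by
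\[
[X_i\,g]=\int_{X_i}g,
\]
where a symbol $X_j$ inside $g$ is read as $c_1(\cO_\fX(X_j))$. The choice of the factor $X_i$ does not matter, since $\int_{X_i}X_jg=\int_{X_i\cap X_j}g=\int_{X_j}X_ig$ for $i\neq j$. Only terms of degree $d+1$ contribute. As $\cO_\fX(X)|_X$ is trivial,
\begin{equation}\label{fibre}
[X\,X_i\,g]=0 .
\end{equation}
For the same reason $\cO_Y(D)=\cO_\fX(-Y)|_Y$, so the sum over $j$ in \eqref{e} equals $[N^{d+1}-(N-Y)^{d+1}]$.

Let $\tau=\td(T_\fX|_X)$. By adjunction, $\tau=1-\frac12K+\cdots$. We have
\begin{equation}\label{RR}
\chi(Y,N)=\big[\big(\exp(N)-\exp(N-Y)\big)\tau\big].
\end{equation}
For $Y=X_i$ this is Hirzebruch--Riemann--Roch, because the normal bundle sequence gives $\td(T_{X_i})=\tau\cdot(1-\exp(-X_i))/X_i$. The general case follows by adding one component at a time, using the exact sequences $0\to\cO_{X_i}(-Y)\to\cO_{Y+X_i}\to\cO_Y\to0$.

Thus both terms of $e_Y(N)$ involve a difference between a value at $N$ and a value at $N-Y$. Accordingly, for a line bundle $M$ on $X$ and $A=\sum a_iX_i$, we define the \emph{height}
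\begin{equation}\label{h}
\begin{split}
h_M(A)={}&\frac{d!\,\chi(X,M)}{d+1}\,\big[(M+A)^{d+1}-M^{d+1}\big]\\
&-d!\,[M^dX]\,\big[\big(\exp(M+A)-\exp(M)\big)\tau\big].
\end{split}
\end{equation}
The next two lemmas need no hypothesis on $K$ or on the dual graph.

\begin{lemma}\label{difference}
We have $e_Y(M+A)=h_M(A)-h_M(A-Y)$. Moreover, $h_M(A)$ depends only on the class of $A$ in $\Lambda$.
\end{lemma}

\begin{proof}
Put $N=M+A$. By \eqref{fibre} and \eqref{RR}, the numbers
\begin{equation}\label{invariant}
[N^dX]=[M^dX]\qquad\text{and}\qquad\chi(X,N)=[X\exp(M)\tau]
\end{equation}
do not depend on $A$. So by \eqref{h} and \eqref{RR}, the difference $h_M(A)-h_M(A-Y)$ equals
\[
\frac{d!\,\chi(X,N)}{d+1}\big[N^{d+1}-(N-Y)^{d+1}\big]-d!\,[N^dX]\,\chi(Y,N)=e_Y(N).
\]
For the second assertion take $Y=X$, and note that $e_X=0$ by \eqref{e}.
\end{proof}

\begin{lemma}\label{leading}
Fix $L$. For each $A$, the height $h_{L+mK}(A)$ is a polynomial in $m$ of degree at most $2d-2$. Its coefficient of $m^{2d-2}$ is
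\[
q(A)=\frac d4\sum_{i<j}w_{ij}(a_i-a_j)^2+\ell(A),
\]
where $\ell$ is a linear form.
\end{lemma}

\begin{proof}
Put $M=L+mK$, and write $O(m^r)$ for a polynomial in $m$ of degree at most $r$ (zero if $r<0$). Let $P_j$ be $j!$ times the degree $j$ part of $\exp(M)\tau$. Then
\[
P_j=M^j-\tfrac j2\,m^{j-1}K^j+O(m^{j-2}),
\]
and $d!\,\chi(X,M)=[P_dX]$ by \eqref{invariant}. Expanding \eqref{h} in powers of $A$ gives
\[
h_M(A)=\sum_{j=0}^d\frac{d!}{j!\,(d+1-j)!}\Big([P_dX][M^jA^{d+1-j}]-[M^dX][P_jA^{d+1-j}]\Big).
\]
In the large parenthesis the two products $[M^dX][M^jA^{d+1-j}]$ cancel, leaving
\[
\frac{j-d}2\,[K^dX][K^jA^{d+1-j}]\,m^{d+j-1}+O(m^{d+j-2}).
\]
Hence the summand $j=d$, which is linear in $A$, is $O(m^{2d-2})$. The summand $j=d-1$ is $-\frac d4[K^dX][K^{d-1}A^2]\,m^{2d-2}+O(m^{2d-3})$. All other summands are $O(m^{2d-3})$. Finally, \eqref{fibre} gives $[K^{d-1}X_i^2]=-\sum_{j\ne i}[K^{d-1}X_iX_j]$, so
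\begin{equation}\label{laplace}
-[K^dX][K^{d-1}A^2]=\sum_{i<j}w_{ij}(a_i-a_j)^2 .
\end{equation}
This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Assume that $w_{ij}>0$ on every edge. For the other case, change the signs of $e_Y$, $h_M$, $q$ and $w_{ij}$ throughout.

The dual graph is connected, so the form \eqref{laplace} is positive definite on $\Lambda\otimes\R$. It vanishes when $\cO_\fX(A)|_X$ is trivial, so distinct elements of $\Lambda$ give distinct twists.

Order $\R[m]$ totally by comparing values at large $m$, and put $h(A)=h_{L+mK}(A)\in\R[m]$. By Lemma \ref{leading}, $q(A)<q(B)$ implies $h(A)<h(B)$. By Lemma \ref{difference}, and because $A+Y=A-Z$ in $\Lambda$,
\begin{equation}\label{local}
L+A\text{ is semistable}\iff h(A)\le h(A\pm Y)\text{ for all }Y.
\end{equation}

\smallskip\noindent\textbf{(a)}
The quadratic part of $q$ is positive definite, so $q$ attains its minimum over $\Lambda$ on a finite nonempty set. Choose $A$ in this set with $h(A)$ least. Then $A$ minimizes $h$ on all of $\Lambda$, and $L+A$ is semistable by \eqref{local}.

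\smallskip\noindent\textbf{(b)}
Let $L+A$ and $L+B$ be distinct semistable twists. Write $A-B=\sum c_iX_i$, and let $Y$ be the union of those $X_i$ for which $c_i$ is largest. Then $\emptyset\ne Y\ne X$. By \eqref{local} and Lemma \ref{leading},
\begin{align*}
0&\le q(A-Y)-q(A)+q(B+Y)-q(B)\\
&=\frac d2\sum_{X_i\subset Y,\ X_j\not\subset Y}w_{ij}\big(1-(c_i-c_j)\big).
\end{align*}
No term of the last sum is positive, so
\begin{equation}\label{jump}
c_i-c_j=1\quad\text{for every edge $ij$ with $X_i\subset Y$ and $X_j\not\subset Y$.}
\end{equation}
There is at least one such edge, and therefore $A-B\notin2\Lambda$. Thus the semistable twists lie in distinct classes of $\Lambda/2\Lambda$, which has $2^{n-1}$ elements.

\smallskip\noindent\textbf{(c)}
If $L+A$ is the only semistable twist, then by the proof of (a), $A$ is the only minimizer of $h$. So $e_Y(L+mK+A)=h(A)-h(A-Y)<0$ whenever $\emptyset\ne Y\ne X$.

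Suppose instead that there is a second semistable twist $L+B$, and take $Y$ as in (b). By \eqref{jump}, the divisor $A-B-Y$ has the same coefficient on all components that meet $Y$, so its line bundle is trivial on $Y$. By \eqref{e} and \eqref{invariant}, $e_Y$ takes the same value on any two twists of a line bundle that agree on $Y$. Hence
\[
0\ge e_Y(L+mK+A)=e_Y(L+mK+B+Y)=h(B+Y)-h(B)\ge0,
\]
and $e_Y(L+mK+A)$ is the zero polynomial. \qed

\section{Complement: the intermediate theorems of \cite{Ch}}\label{extra}

Chowdhury's theorem is deduced in \cite{Ch} from Theorems 6.0.1 and 4.1.4 of that paper. We have not needed them, but both follow quickly from our two lemmas. We state the $H^-$ versions. The $H^+$ versions follow by changing signs.

Drop the hypothesis on the $w_{ij}$, fix line bundles $L$ and $H$, and put $h=h_{L+mH}$. Then \eqref{local} still characterizes $H^-$-semistability. Let $I_Y$ be the set of real numbers $b$ such that $e_Y(L+mH+bY)\le0$ and $e_Z(L+mH+bY)\le0$ for all large $m$. The identities of Lemma \ref{difference} are polynomial in the coefficients of $A$, so they hold for real coefficients, and
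\[
I_Y=\{b\in\R:\ h(bY)\le h((b\pm1)Y)\}.
\]

\begin{proposition}[{cf.\ \cite[Theorem 6.0.1]{Ch}}]
If $H=K$ and $[K^dX][K^{d-1}Y^2]<0$, then $I_Y$ is a unit interval containing at least one of its endpoints.
\end{proposition}

\begin{proof}
Put $f(b)=h(bY)-h((b-1)Y)\in\R[m]$, so that $I_Y=\{b:f(b)\le0\le f(b+1)\}$. By Lemma \ref{leading} and \eqref{laplace}, there is a real number $s$ such that
\[
f(b)=\alpha\,(b-s)\,m^{2d-2}+O(m^{2d-3}),\qquad\alpha=-\tfrac d2[K^dX][K^{d-1}Y^2]>0.
\]
Thus $(s-1,s)\subset I_Y\subset[s-1,s]$. If $f(s)\le0$ then $s\in I_Y$, and if $f(s)\ge0$ then $s-1\in I_Y$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Theorem 4.1.4]{Ch}}]
Suppose that the dual graph is a tree, and choose one side $Y_t$ of each edge $t$. Then the $Y_t$ form a basis of $\Lambda$, and the twist $L+\sum b_tY_t$ is $H^-$-semistable if and only if $b_t\in I_{Y_t}$ for all $t$. In particular, if each $I_{Y_t}$ is a unit interval containing an endpoint, then $L$ has at least one and at most $2^{n-1}$ twists that are $H^-$-semistable.
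\end{proposition}

\begin{proof}
For an edge $t=ij$ with $X_i\subset Y_t$, put $b_t=a_i-a_j$. On a tree these differences identify $\Lambda$ with $\Z^{n-1}$, and the $Y_t$ correspond to the standard basis.

For distinct edges $t$ and $u$, the side of $t$ away from $u$ and the side of $u$ away from $t$ are disjoint subsets of $X$. With \eqref{fibre}, this gives $[Y_tY_ug]=0$ for all $g$. So the mixed terms in \eqref{h} vanish, and
\[
h\Big(\sum_tb_tY_t\Big)=\sum_th(b_tY_t).
\]
Every union of components has all its coordinates in $\{0,1,-1\}$. Hence the inequalities in \eqref{local} hold for all $Y$ if and only if $h(b_tY_t)\le h((b_t\pm1)Y_t)$ for all $t$. Finally, a unit interval containing an endpoint contains one or two integers.
\end{proof}

\end{document}
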